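\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm E}
\newcommand{\ii}{\mathrm i}
\newcommand{\vep}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\esd}{ESD}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Spectra of inhomogeneous Erd\H{o}s-R\'enyi graphs: a short proof]
{A Short Proof of the Spectral Limit Theorems\\
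for Inhomogeneous Erd\H{o}s-R\'enyi Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chakrabarty, Hazra, den Hollander and Sfragara proved that the empirical spectral
distributions of the adjacency matrix and the centered Laplacian matrix of an
inhomogeneous Erd\H{o}s-R\'enyi random graph have deterministic scaling limits when the
degrees diverge sublinearly. We give a short proof that handles both matrices at once. It
rests on one integration by parts with respect to the Bernoulli edge variables, and needs no
Gaussian comparison, decoupling, truncation or moment counting. The proof produces a
fixed-point equation for the Stieltjes transform of each limit. From this equation we read off
the support and regularity properties of the limits, and their description in terms of free
probability when the connection probabilities have product form.
\end{abstract}

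\maketitle

\section{Introduction and main results}\label{sec:intro}

The scaled Laplacian of a Wigner matrix has as its limiting spectral distribution the free
convolution of a semicircle law and a Gaussian law \cite{BDJ}. After centering, the same is
true for Erd\H{o}s-R\'enyi random graphs with diverging degrees \cite{DJ,Jiang}. Chakrabarty,
Hazra, den Hollander and Sfragara \cite{CHHS} treated \emph{inhomogeneous} connection
probabilities, for both the adjacency matrix and the Laplacian matrix. The present note
gives a short proof of their four limit theorems, with no additional hypotheses.

The main difficulty lies in the Laplacian, whose diagonal is unbounded and depends on the
off-diagonal entries. The proof in \cite{CHHS} replaces the entries by Gaussians, replaces the
diagonal by an independent one, computes moments through non-crossing partitions, and uses a
truncation in a $W^*$-probability space to show that the moments determine the limit.
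Gaussian replacement, decoupling and moments also underlie the later extensions to
graphon variance profiles \cite{CH} and to scale-free percolation \cite{HM}. We leave the matrix
as it is, apart from centering. We multiply the $i$-th diagonal entry of the identity
$(H-z)G=I$ for the resolvent $G$ by a bounded function of the $i$-th row sum, and then
integrate by parts once. The dependence between the diagonal and the edges only creates
terms that contain an off-diagonal entry of $G$, and these are small on average. The Gaussian
law enters through the central limit theorem for a single row sum.

The ingredients have a history. Integration by parts in the resolvent identity for non-Gaussian
entries goes back to Khorunzhy, Khoruzhenko and Pastur \cite{KKP}; see also
\cite{Pastur99,HKR}. Closest to our argument is the work of Huang and Landon \cite{HL}, who
approximate $G_{ii}$ by the same function of the row sum that we use. They consider
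homogeneous graphs with degrees at least a power of $N$, and obtain a much finer, local law
by Schur complements and high-order resolvent expansions. What we add is the observation
that using this function as a \emph{multiplier} gives the global law in a few lines, for
inhomogeneous graphs and arbitrarily slowly diverging degrees.

The theorems are stated in the remainder of this section. Section~\ref{sec:preps} contains four
lemmas, of which Lemma~\ref{l.ibp} is the key one. Theorems~\ref{t.adj}--\ref{t.mult} are proved in
Section~\ref{sec:proofs} and Theorem~\ref{t.random} in Section~\ref{sec:random}. Apart from
Lindeberg's central limit theorem, the textbook results that we use are stated in
Appendix~\ref{sec:facts}.

\subsection{Setting}\label{sec:setting}

Fix a continuous symmetric function $f\colon[0,1]^2\to[0,\infty)$, a constant $K>0$ with
$f\le K$, and positive numbers $\vep_N$ such that
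\begin{equation}\label{eq.regime}
\lim_{N\to\infty}\vep_N=0\,,\qquad \lim_{N\to\infty}N\vep_N=\infty\,.
\end{equation}
For $N$ so large that $K\vep_N\le1$, join each pair of distinct vertices $i,j\in\{1,\dots,N\}$
independently with probability $\vep_Nf(\frac iN,\frac jN)$. Let $A_N$ be the adjacency
matrix of this graph, and put
\[
\Delta_N=A_N-\diag\Big(\sum_jA_N(i,j)\Big)_{1\le i\le N}\,,\qquad
D_N=\diag\big(\E\,\Delta_N(i,i)\big)_{1\le i\le N}\,.
\]
For a symmetric $N\times N$ matrix $M$ with eigenvalues $t_1,\dots,t_N$, write
$\esd(M)=\frac1N\sum_i\delta_{t_i}$. The Stieltjes transform of a probability measure $\lambda$
on $\R$ is $z\mapsto\int(t-z)^{-1}\lambda(dt)$, on $\C^+=\{z\colon\im z>0\}$. Throughout,
$Z$ is a standard normal random variable.

\subsection{Scaling}

The first two theorems contain \cite[Theorems 1.1 and 1.2]{CHHS}.

\begin{theorem}\label{t.adj}
There is a symmetric probability measure $\mu$, supported in $[-2\sqrt K,2\sqrt K]$, such that
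\[
\lim_{N\to\infty}\esd\big((N\vep_N)^{-1/2}A_N\big)=\mu\quad\text{weakly in probability}\,.
\]
If $c=\min f>0$, then $\mu$ is absolutely continuous, with density at most $1/(\pi\sqrt c)$.
\end{theorem}

\begin{theorem}\label{t.lap}
There is a symmetric probability measure $\nu$ such that
\[
\lim_{N\to\infty}\esd\big((N\vep_N)^{-1/2}(\Delta_N-D_N)\big)=\nu\quad\text{weakly in probability}\,.
\]
If $f\not\equiv0$, then the support of $\nu$ is all of $\R$, and in particular is unbounded.
\end{theorem}

\begin{remark}
The proof shows that the Stieltjes transforms of $\mu$ (for $\kappa=0$) and $\nu$ (for
$\kappa=1$) equal $\int_0^1g_z(x)\,dx$, where
\[
g_z(x)=\E\left[\frac1{\kappa\sigma(x)Z-z-\int_0^1f(x,y)g_z(y)\,dy}\right]\,,\qquad
\sigma(x)^2=\int_0^1f(x,y)\,dy\,.
\]
For $\kappa=0$ this is the well-known quadratic vector equation \cite{Shl,AEK,Zhu}. For $\kappa=1$
and $f\equiv1$ it is Pastur's equation \cite{Pastur72} with a Gaussian potential, as in \cite{HL}.
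For $\kappa=1$ and general $f$, no such description is given in \cite{CHHS}, and \cite{CH}
describes $\nu$ by its moments.
\end{remark}

\subsection{Multiplicative structure}

Let $(\mathcal A,\tau)$ be a $W^*$-probability space, with $\tau$ faithful and normal as usual; see
\cite[Section 5.2.3]{AGZ}. The law $\mathcal L(T)$ of a self-adjoint operator $T$ affiliated with
$\mathcal A$ is defined by $\int h\,d\mathcal L(T)=\tau(h(T))$ for bounded Borel $h$. Let $T_u$ and $T_g$
be commuting such operators, whose joint law is the product of the uniform law on $[0,1]$ and the
standard normal law. Let $T_s$ have the standard semicircle law $\mu_s$ and be free from
$(T_u,T_g)$, i.e., from the algebra of bounded Borel functions of this pair. The next statement is
\cite[Theorem 1.3]{CHHS}.

\begin{theorem}\label{t.mult}
Let $f(x,y)=r(x)r(y)$ with $r\colon[0,1]\to[0,\infty)$ continuous, and let
$\alpha=(\int_0^1r(x)\,dx)^{1/2}$. Then
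\begin{align*}
\mu&=\mathcal L\big(r^{1/2}(T_u)T_sr^{1/2}(T_u)\big)\,,\\
\nu&=\mathcal L\big(r^{1/2}(T_u)T_sr^{1/2}(T_u)+\alpha\,r^{1/4}(T_u)T_gr^{1/4}(T_u)\big)\,.
\end{align*}
\end{theorem}

\subsection{Randomization}

Let $(R_{Ni}\colon1\le i\le N,\,N\ge1)$ be random variables with values in a fixed interval
$[0,C]$, and assume that, for a deterministic probability measure $\mu_r$,
\begin{equation}\label{eq.weights}
\lim_{N\to\infty}\frac1N\sum_{i=1}^N\delta_{R_{Ni}}=\mu_r\quad\text{weakly a.s.}
\end{equation}
Given these variables, join $i\ne j$ independently with probability $\vep_NR_{Ni}R_{Nj}$, and let
$A_N$ be the adjacency matrix. Recall that $\mu_r\boxtimes\mu_s$ is the law of $b^{1/2}T_sb^{1/2}$,
where $b\ge0$ has law $\mu_r$ and is free from $T_s$. The last statement is
\cite[Theorem 1.4]{CHHS}.

\begin{theorem}\label{t.random}
If \eqref{eq.regime} and \eqref{eq.weights} hold, then
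\[
\lim_{N\to\infty}\esd\big((N\vep_N)^{-1/2}A_N\big)=\mu_r\boxtimes\mu_s\quad\text{weakly in probability}\,.
\]
\end{theorem}

\section{Preparatory lemmas}\label{sec:preps}

To cover Theorem~\ref{t.random} at no extra cost, we allow general vertex labels. Let $\X$ be a compact
metric space, let $f\colon\X^2\to[0,K]$ be continuous and symmetric, and let $x_1,\dots,x_N\in\X$ be
deterministic points, depending on $N$, such that $\frac1N\sum_i\delta_{x_i}$ converges weakly to a
probability measure $\rho$. The edge probabilities are $p_{ij}=\vep_Nf(x_i,x_j)$ for $i\neq j$, and $p_{ii}=0$.
Section~\ref{sec:setting} is the case $\X=[0,1]$, $x_i=i/N$, with $\rho$ Lebesgue measure.

Put $\theta=(N\vep_N)^{-1/2}$, which tends to $0$. Fix $\kappa\in\{0,1\}$, and let
\[
M=\theta A_N\quad\text{if }\kappa=0\,,\qquad M=\theta(\Delta_N-D_N)\quad\text{if }\kappa=1\,.
\]
We always take $z\in\C^+$ and write $\eta=\im z$. The norm $\|\cdot\|$ is the operator norm for
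matrices and the supremum norm for functions.

\subsection{Centering}

Define
\[
X_{ij}=\theta\big(A_N(i,j)-p_{ij}\big)\,,\qquad \xi_i=\sum_jX_{ij}\,,\qquad
s_{ij}=\E X_{ij}^2=\frac{p_{ij}(1-p_{ij})}{N\vep_N}\le\frac KN\,,
\]
and
\[
H=X-\kappa\diag(\xi_1,\dots,\xi_N)\,,\qquad G=(H-z)^{-1}\,.
\]

\begin{lemma}\label{l.center}
$\big|\frac1N\Tr(M-z)^{-1}-\frac1N\Tr G\big|\le K\eta^{-2}\sqrt{\vep_N}$.
\end{lemma}

\begin{proof}
For both values of $\kappa$, the matrix $M-H=(\theta p_{ij})$ has Hilbert-Schmidt norm at most
$K\sqrt{N\vep_N}$. The matrix $G(M-z)^{-1}$ has Hilbert-Schmidt norm at most $\sqrt N\eta^{-2}$. Apply the
Cauchy-Schwarz inequality to $\Tr G-\Tr(M-z)^{-1}=\Tr[(M-H)G(M-z)^{-1}]$.
\end{proof}

\subsection{Concentration}

Regard $H$ and $G$ as functions of the real variables $(X_{ij})_{i<j}$, and let $\partial_{ij}$ be the
derivative with respect to $X_{ij}=X_{ji}$. Then
\begin{equation}\label{eq.deriv}
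\partial_{ij}G=-GB_{ij}G\,,\qquad
B_{ij}=e_ie_j^{T}+e_je_i^{T}-\kappa\,(e_ie_i^{T}+e_je_j^{T})\,.
\end{equation}
The non-zero eigenvalues of $B_{ij}$ are $\pm1$ if $\kappa=0$, and $-2$ if $\kappa=1$, so its trace norm is $2$.
Moreover, $\|G\|\le1/\eta$ for all real values of the variables.

\begin{lemma}\label{l.conc}
If $c_1,\dots,c_N$ are constants with $|c_k|\le1/N$, then
$\Var\big(\sum_kc_kG_{kk}\big)\le2K/(N\eta^4)$.
\end{lemma}

\begin{proof}
By \eqref{eq.deriv}, $|\partial_{ij}\sum_kc_kG_{kk}|=|\Tr[G\diag(c_k)GB_{ij}]|\le2/(N\eta^2)$. The
Efron-Stein inequality (Fact~\ref{f.es}) bounds the variance by $4N^{-2}\eta^{-4}\sum_{i<j}s_{ij}$.
\end{proof}

\subsection{Integration by parts}

In the next lemma and its proof, the constants in $O(\cdot)$ depend only on $K$ and $\eta$.

\begin{lemma}\label{l.ibp}
For every $i$ and every deterministic $w$ with $\im w\ge0$,
\[
\Big|\E G_{ii}-\E\frac1{-\kappa\xi_i-z-w}\Big|
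\le\frac1{\eta^2}\Big|\sum_js_{ij}\E G_{jj}-w\Big|+O\big(\theta+N^{-1/2}\big)\,.
\]
\end{lemma}

\begin{proof}
Put $q=(-\kappa\xi_i-z-w)^{-1}$, so that $|q|\le1/\eta$. The $(i,i)$ entry of $(H-z)G=I$ reads
$(q^{-1}+w)G_{ii}+\sum_{j\ne i}X_{ij}G_{ji}=1$. Multiplying by $q$, we get
\begin{equation}\label{eq.identity}
G_{ii}-q=-wqG_{ii}-\sum_{j\ne i}X_{ij}\,qG_{ji}\,.
\end{equation}
The variable $X_{ij}$ takes the two values $u=-\theta p_{ij}$ and $u+\theta$. Hence, for smooth $F$,
\begin{equation}\label{eq.stein}
\E[X_{ij}F(X_{ij})]=s_{ij}\,\frac{F(u+\theta)-F(u)}\theta
=s_{ij}\big(\E F'(X_{ij})+O(\theta\|F''\|)\big)\,.
\end{equation}
We apply this to $F=qG_{ji}$, conditionally on the other edges. From \eqref{eq.deriv} and
$\partial_{ij}q=\kappa q^2$ we obtain $\partial_{ij}^2(qG_{ji})=O(1)$ and
\[
\partial_{ij}(qG_{ji})=-qG_{ii}G_{jj}+qG_{ji}\big[\kappa(q+G_{ii}+G_{jj})-G_{ji}\big]
=-qG_{ii}G_{jj}+O(|G_{ji}|)\,.
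\]
Since $\sum_js_{ij}\le K$ and $\sum_js_{ij}|G_{ji}|\le KN^{-1/2}\|Ge_i\|_2=O(N^{-1/2})$, taking expectations
in \eqref{eq.identity} gives
\[
\E[G_{ii}-q]=\E\Big[qG_{ii}\Big(\sum_js_{ij}G_{jj}-w\Big)\Big]+O\big(\theta+N^{-1/2}\big)\,.
\]
Finally, $|qG_{ii}|\le\eta^{-2}$, and by Lemma~\ref{l.conc} the sum $\sum_js_{ij}G_{jj}$ is within
$O(N^{-1/2})$ of its mean in $L^1$.
\end{proof}

\subsection{The limiting equation}

Let $\mathcal C$ be the set of continuous functions $h\colon\X\to\C$ with $\im h\ge0$. Define
\[
Sh(x)=\int f(x,y)h(y)\,\rho(dy)\,,\qquad \sigma=\sqrt{S1}\,,\qquad
\Phi_zh(x)=\E\frac1{\kappa\sigma(x)Z-z-Sh(x)}\,.
\]

\begin{lemma}\label{l.eq}
There are $g_z\in\mathcal C$, $z\in\C^+$, such that $g_z=\Phi_zg_z$ and $m(z)=\int g_z\,d\rho$ is the
Stieltjes transform of a symmetric probability measure $\lambda_\kappa$. If $\eta>\sqrt K$, then $g_z$ is
the only fixed point of $\Phi_z$ in $\mathcal C$.
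\end{lemma}

\begin{proof}
For $h\in\mathcal C$ the denominator in $\Phi_zh$ has imaginary part at most $-\eta$. Hence $\Phi_z$ maps
$\mathcal C$ to itself, and
\[
\|\Phi_zh\|\le\eta^{-1}\,,\qquad\|\Phi_zh-\Phi_zh'\|\le K\eta^{-2}\|h-h'\|\,.
\]
So for $\eta>\sqrt K$ there is a unique fixed point, and the iterates $g_z^0=0$, $g_z^{n+1}=\Phi_zg_z^n$
converge to it. For each $x$, the functions $z\mapsto g^n_z(x)$ are analytic on $\C^+$ and bounded by
$1/\eta$. By Vitali's theorem (Fact~\ref{f.vitali}) they converge on all of $\C^+$ to an analytic function
$z\mapsto g_z(x)$. Dominated convergence gives $g_z=\Phi_zg_z$, which in turn shows that $g_z$ is continuous.

The function $m$ is analytic and $\im m\ge0$. Since $\|Sg_z\|\le K/\eta$, the equation and dominated
convergence give $-\ii\eta\,m(\ii\eta)\to1$ as $\eta\to\infty$. By Fact~\ref{f.st}(i), $m$ is the Stieltjes
transform of a probability measure. Since $Z$ is symmetric, induction gives
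$g^n_{-\bar z}=-\overline{g^n_z}$. Thus $m(-\bar z)=-\overline{m(z)}$, which says that this measure is symmetric.
\end{proof}

\section{Proof of Theorems \ref{t.adj}--\ref{t.mult}}\label{sec:proofs}

We first prove the convergence, for both matrices and in the setting of Section~\ref{sec:preps}.

\begin{prop}\label{p.conv}
$\lim_{N\to\infty}\esd(M)=\lambda_\kappa$ weakly in probability.
\end{prop}

\begin{proof}
Fix $z$ with $\eta>\sqrt K$, write $g=g_z$, and put
\[
\Lambda=\limsup_{N\to\infty}\max_{1\le j\le N}|\E G_{jj}-g(x_j)|\le2/\eta\,.
\]
By compactness, there are a subsequence and indices $i=i(N)$ along which
$|\E G_{ii}-g(x_i)|\to\Lambda$ and $x_i\to x$ for some $x\in\X$. Then $f(x_i,\cdot)\to f(x,\cdot)$ uniformly.
Since $\vep_N\to0$ and $\frac1N\sum_j\delta_{x_j}\to\rho$, it follows that
\begin{equation}\label{eq.riemann}
\sum_js_{ij}h(x_j)\to Sh(x)\qquad\text{for every continuous }h\,.
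\end{equation}
We use Lemma~\ref{l.ibp} with $w=Sg(x)$. Taking $h=1$ in \eqref{eq.riemann} gives $\Var\xi_i\to\sigma(x)^2$.
The summands of $\xi_i$ are independent, centered and bounded by $\theta\to0$. So $-\xi_i$ converges in law to
$\sigma(x)Z$, by Lindeberg's theorem (or by Chebyshev's inequality if $\sigma(x)=0$). Therefore
\[
\E\frac1{-\kappa\xi_i-z-w}\to\Phi_zg(x)=g(x)=\lim g(x_i)\,.
\]
Taking $h=g$ in \eqref{eq.riemann} gives $\limsup|\sum_js_{ij}\E G_{jj}-w|\le K\Lambda$.
Lemma~\ref{l.ibp} now yields $\Lambda\le K\eta^{-2}\Lambda$, and so $\Lambda=0$.

Consequently $\frac1N\E\Tr G\to m(z)$ for $\eta>\sqrt K$, and by Vitali's theorem for all $z\in\C^+$. By
Lemmas~\ref{l.center} and~\ref{l.conc}, $\frac1N\Tr(M-z)^{-1}\to m(z)$ in probability for all $z\in\C^+$.
Fact~\ref{f.st}(ii) concludes the proof.
\end{proof}

The remaining assertions concern the equation alone. For $\kappa=0$ the arguments are standard;
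compare \cite{AEK}.

\begin{proof}[Proof of Theorem \ref{t.adj}]
Take $\kappa=0$ and $\mu=\lambda_0$. Convergence and symmetry follow from Proposition~\ref{p.conv} and
Lemma~\ref{l.eq}.

The iteration in Lemma~\ref{l.eq} is now $g_z^{n+1}=-1/(z+Sg^n_z)$. For all complex $z$ with $|z|>2\sqrt K$
it preserves the bound $\|g_z^n\|\le1/\sqrt K$. So the functions $\int g_z^n\,d\rho$ are analytic and
locally uniformly bounded on $\C^+\cup\{|z|>2\sqrt K\}$, and are real at real points. By Vitali's theorem, $m$
extends analytically to this domain and is real on $\R\setminus[-2\sqrt K,2\sqrt K]$. By the inversion
formula in Fact~\ref{f.st}(i), $\mu$ gives no mass to the latter set.

If $f\ge c>0$, then
\[
\im g_z(x)\le|g_z(x)|\le\frac1{\im Sg_z(x)}\le\frac1{c\,\im m(z)}\,.
\]
Integration over $x$ gives $\im m\le1/\sqrt c$ on $\C^+$. By the inversion formula, $\mu$ has a density
bounded by $1/(\pi\sqrt c)$.
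\end{proof}

\begin{proof}[Proof of Theorem \ref{t.lap}]
Take $\kappa=1$ and $\nu=\lambda_1$. Again only the claim about the support is left. Let $f\not\equiv0$, so
that $\rho(\sigma>0)>0$ by continuity. Suppose that $u\in\R$ is at distance $\ell>0$ from the support of $\nu$.
For $z=u+\ii\eta$ with $0<\eta\le1$ we then have
\begin{equation}\label{eq.gap}
\im m(z)\le\eta/\ell^2\,.
\end{equation}
Write $\zeta=z+Sg_z(x)$. The equation and Jensen's inequality give
\begin{equation}\label{eq.im}
\im g_z(x)=\E\frac{\im\zeta}{|\sigma(x)Z-\zeta|^2}\ge\eta\,|g_z(x)|^2\,.
\end{equation}
Hence $\int|g_z|^2\,d\rho\le\ell^{-2}$, and so $|\zeta|\le L:=|u|+1+K/\ell$. If $\sigma(x)>0$, let $\phi_x$ be the
density of $\sigma(x)Z$. Restricting the expectation in \eqref{eq.im} to the event
$|\sigma(x)Z-\re\zeta|\le\im\zeta$, we find that $\im g_z(x)\ge\frac\pi2\phi_x(2L)$. This bound is positive and
does not depend on $\eta$. Integrating it over $\{\sigma>0\}$ and letting $\eta\downarrow0$, we
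contradict \eqref{eq.gap}.
\end{proof}

To identify the limits in the product case, we check that the free model solves the same equation. Return to
the setting of Section~\ref{sec:preps}, with $f(x,y)=r(x)r(y)$ and $r\ge0$ continuous. Let $(\mathcal A,\tau)$
contain a copy $\B$ of the algebra $L^\infty$ of the pair $(x,Z)$, where $x$ has law $\rho$ and is independent
of $Z$, with $\tau$ acting on $\B$ as the expectation. Let $T_s$ be standard semicircular and free from $\B$. Put
\[
a=\sqrt r\in\B\,,\qquad W=aT_sa\,,\qquad V=\kappa\sigma Z\,.
\]
The operator $V+W$ is self-adjoint because $V$ is self-adjoint and $W$ is bounded and self-adjoint.

\begin{prop}\label{p.free}
$\lambda_\kappa=\mathcal L(V+W)$.
\end{prop}

\begin{proof}
Let $\eta>\max(\|W\|,\sqrt K)$. Put $\Gamma=(V+W-z)^{-1}$ and $w=\tau(a\Gamma a)$, and note that $\im w\ge0$. We
have the norm-convergent expansion $\Gamma=\sum_{n\ge0}\Gamma_n$, where $\Gamma_0=(V-z)^{-1}\in\B$ and
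$\Gamma_n=\Gamma_0(-W\Gamma_0)^n$. For $b,b'\in\B$, Fact~\ref{f.sd} gives
\[
\tau(bW\Gamma_nb')=-\sum_{k+l=n-1}\tau(a\Gamma_ka)\,\tau(br\Gamma_lb')\,.
\]
Summing over $n$, we obtain $\tau(b(W+wr)\Gamma b')=0$. Now $Q=(V-z-wr)^{-1}$ belongs to $\B$, and
$\Gamma=Q-Q(W+wr)\Gamma$. Hence
\[
\tau(b\Gamma b')=\tau(bQb')\,,\qquad b,b'\in\B\,.
\]
Define $h\in\mathcal C$ by $h(x)=\E[(\kappa\sigma(x)Z-z-wr(x))^{-1}]$. The choice $b=b'=a$ gives
$w=\int rh\,d\rho$. Thus $Sh=wr$ and $h=\Phi_zh$, so that $h=g_z$ by Lemma~\ref{l.eq}. The choice $b=b'=1$ then
gives $\tau(\Gamma)=m(z)$. The two Stieltjes transforms agree for large $\eta$, and hence on $\C^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mult}]
Apply Proposition~\ref{p.free} with $\B$ the algebra of bounded Borel functions of $(T_u,T_g)$. Since
$\sigma=\alpha\sqrt r$, we have $W=r^{1/2}(T_u)T_sr^{1/2}(T_u)$ and
$V=\kappa\alpha\,r^{1/4}(T_u)T_gr^{1/4}(T_u)$.
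\end{proof}

\section{Proof of Theorem \ref{t.random}}\label{sec:random}

\begin{proof}[Proof of Theorem \ref{t.random}]
Condition on the weights. For almost every realization we are in the setting of Section~\ref{sec:preps}, with
$\X=[0,C]$, $x_i=R_{Ni}$, $\rho=\mu_r$, $f(x,y)=xy$ and $\kappa=0$. Proposition~\ref{p.free} with $r(x)=x$
gives $\lambda_0=\mu_r\boxtimes\mu_s$. By Proposition~\ref{p.conv}, the conditional probability that $\esd(M)$
lies outside a given weak neighborhood of this measure tends to $0$ almost surely. Dominated convergence removes
the conditioning.
\end{proof}

\appendix
\section{Basic facts}\label{sec:facts}

The first fact is the Efron-Stein inequality \cite[Theorem 3.1]{BLM}, applied to the real and imaginary
parts of a Lipschitz function. Here $\Var F=\E|F-\E F|^2$.

\begin{fact}\label{f.es}
If $Y_1,\dots,Y_n$ are independent, real and square integrable, and $F\colon\R^n\to\C$ is $L$-Lipschitz in each
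coordinate, then $\Var F(Y_1,\dots,Y_n)\le L^2\sum_k\Var Y_k$.
\end{fact}

The second is Vitali's convergence theorem.

\begin{fact}\label{f.vitali}
Let a sequence of analytic functions on a connected open set be locally uniformly bounded. If it converges on a
non-empty open subset, then it converges locally uniformly on the whole set, to an analytic function.
\end{fact}

Part (i) of the third fact is Nevanlinna's classical characterization \cite[Chapter 3]{Akh} together with
Stieltjes inversion. Part (ii) is in \cite[Theorem 2.4.4]{AGZ}.

\begin{fact}\label{f.st}
{\rm(i)} Let $m$ be analytic on $\C^+$, with $\im m\ge0$ and $\lim_{\eta\to\infty}(-\ii\eta)\,m(\ii\eta)=1$. Then
$m$ is the Stieltjes transform of a unique probability measure, which is the weak limit of
$\pi^{-1}\im m(t+\ii\eta)\,dt$ as $\eta\downarrow0$.

{\rm(ii)} If the Stieltjes transforms of random probability measures $\lambda^{(N)}$ converge in probability, at
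each point of $\C^+$, to that of a deterministic probability measure $\lambda$, then $\lambda^{(N)}\to\lambda$
weakly in probability.
\end{fact}

The last fact is the standard Schwinger-Dyson recursion for a semicircular element.

\begin{fact}\label{f.sd}
Let $T_s$ be standard semicircular and free from a unital algebra $\B$. For $n\ge1$ and $b_0,\dots,b_n\in\B$,
\[
\tau(b_0T_sb_1\cdots T_sb_n)=\sum_{k=2}^n\tau(b_1T_s\cdots T_sb_{k-1})\,\tau(b_0b_kT_s\cdots T_sb_n)\,.
\]
\end{fact}

\begin{proof}
Expand the left-hand side in free cumulants \cite[Lecture 11]{NS}. Mixed cumulants vanish, and the only non-zero
cumulant of $T_s$ is the second, which equals $1$. So the first $T_s$ forms a block with the $k$-th one for some
$k\geq2$. The letters between these two and the letters outside them are then partitioned separately, and the
moment-cumulant formula sums their contributions to the two factors.
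\end{proof}

\end{document}
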